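# The exact complexity of counterfactual causality in reachability and safety games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parreaux, Piribauer and Baier defined counterfactual causes and minimal explanations for losing strategies, relative to a distance between strategies. We classify the complexity of checking both notions, for both players and all five strategy distances they propose. For the Hausdorff liftings of the Hamming and Levenshtein distances, which they left open, both problems are Θ₃ᵖ-complete. The one exception is the safety player in labelled games with cycles, where they are PSPACE-complete. For the two distances that count changed decisions, checking a cause is Θ₂ᵖ-complete, even in acyclic games. We also show that deciding whether a transition system has a cause of size at most k is NP-complete. Our results correct three statements of the original paper.

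## 1. Problems and results

### 1.1 Definitions

We follow [1]. A *game* G is a directed graph on a set V of n vertices, with a non-sink initial vertex v₀ and a set T of target sinks. Every non-sink vertex belongs to Reach or to Safe. A *play* is a maximal path from v₀; paths may repeat vertices. Reach wins the plays that end in T, and Safe wins the others. As in the acyclic games of [1], sinks outside T are allowed. Vertices carry labels λ(v). The game is *unlabelled* if λ is injective.

Fix a player Π and call the other player the opponent. A sink is *good* if Π wins there and *bad* otherwise. An acyclic game specified by its good and bad sinks is an instance for either choice of Π.

A *strategy* τ is a memoryless deterministic strategy of Π. The graph G^τ is obtained by deleting the edges of Π that τ does not choose, and P(τ) is its set of plays. The strategy is *winning* if Π wins all these plays. It *avoids* C if none of them visits C. Put Diff(σ,τ) = {v : σ(v) ≠ τ(v)}.

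There are three distances between plays, all applied to their label sequences.

- pref(x,y) = 2^(−m), where m is the length of the longest common prefix. It is 0 for equal sequences.
- Ham(x,y) is the number of differing positions, after padding finite sequences with blanks. On finite plays this is the generalized Hamming distance of [1].
- Lev(x,y) is the least number of insertions, deletions and substitutions turning x into y.

Ham and Lev take values in ℕ ∪ {∞}. They are infinite between a finite and an infinite play.

The five distances between strategies are:

- dˢ(σ,τ) = |Diff(σ,τ)|;
- d\*(σ,τ), the largest number of distinct vertices of Diff(σ,τ) on one play of P(σ) ∪ P(τ);
- for d ∈ {pref, Ham, Lev}, the Hausdorff lifting

$$H_d(\sigma,\tau)=\max\{h_d(\sigma,\tau),\,h_d(\tau,\sigma)\},\qquad h_d(\sigma,\tau)=\sup_{x\in P(\sigma)}\ \inf_{y\in P(\tau)}d(x,y).$$

As in [1], H_pref is considered on unlabelled games. For a strategy distance D we study two problems.

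**Cause(D).** Given G, σ and C ⊆ V∖T, decide whether

1. some play of σ visits C and is lost by Π;
2. some strategy avoids C; and
3. every strategy that minimizes D(σ,·) among those avoiding C is winning.

**MinExp(D).** Given G, a non-winning σ and a set E of vertices of Π, decide whether E is a *minimal explanation*. This means that some winning τ with Diff(σ,τ) = E minimizes D(σ,·) among all winning strategies.

The classes Θ₂ᵖ and Θ₃ᵖ consist of the problems solvable in polynomial time with one round of parallel queries to NP and to Σ₂ᵖ, respectively. Completeness refers to polynomial-time many-one reductions.

### 1.2 Previous results

Parreaux, Piribauer and Baier [1] showed that causes in transition systems can be checked in polynomial time for pref, Ham and Lev, and that Cause(H_pref) is in P. For Reach, in games with cycles, they showed that MinExp(dˢ) is coNP-complete and that MinExp(d\*) is not in P unless P = NP. They also stated that Cause(dˢ) is in P on acyclic games; see §1.3.

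They left open Cause(d\*), Cause(H_Ham), Cause(H_Lev), Cause(dˢ) in general games, the exact complexity of MinExp(d\*), and the complexity of finding small causes. I know of no later resolution of these questions.

Gaillard, Patrizi and Perelli [2] proved, by reduction from vertex cover, that repairing a strategy with at most k changes is NP-complete. Further repair algorithms appear in [3]. Benedikt, Puppis and Riveros [4] studied the worst-case edit distance from one given regular language to another, and proved its boundedness and threshold problems PSPACE-complete for NFAs. Section 4 borrows their use of distance automata and of pumping in strongly connected components (SCCs).

### 1.3 New results

**Theorem A.** *The following classification holds. Every entry other than P is a completeness result.*

| Row | Distance and setting | Cause | MinExp |
|---|---|---|---|
| 1 | H_pref | P [1] | P |
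| 2 | dˢ | Θ₂ᵖ | coNP |
| 3 | d\*; Π = Reach or G acyclic | Θ₂ᵖ | coNP |
| 4 | d\*; Π = Safe, G arbitrary | Θ₂ᵖ | Θ₂ᵖ |
| 5 | H_Ham or H_Lev; Π = Reach, or G acyclic, or G unlabelled | Θ₃ᵖ | Θ₃ᵖ |
| 6 | H_Ham or H_Lev; Π = Safe, G arbitrary | PSPACE | PSPACE |

*The lower bounds in rows 2, 3 and 5 hold for either player in acyclic unlabelled games. All lower bounds for Cause hold with |C| = 1.*

The previously known entries are Cause(H_pref), and MinExp(dˢ) for Reach in games with cycles. The main work is row 5.

**Theorem B.** *For each of pref, Ham and Lev, it is NP-complete to decide whether a reachability or safety effect on a given finite execution of a transition system has a cause of size at most k.*

Unless P = NP, three statements of [1] are false. We use none of them.

- **Theorem 13 of [1]** places Cause(dˢ) in P on acyclic games. Its proof equates dˢ with the cost of a single play. A play sees only the changes that lie on it, whereas dˢ counts all changes. See Proposition 4.
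- **Proposition 14 of [1]** says that deciding d\*(σ,τ) ≥ k is NP-complete. Its proof assumes that a play loops once it repeats a vertex, but the definition of a σ-play does not restrict the opponent. See Proposition 3.
- **Theorem 22 of [1]** claims that a d\*-closest winning strategy τ can be computed in polynomial time when G^σ is acyclic. Its algorithm optimizes the number of changes along plays of τ, which does not control the number along plays of σ. See Proposition 4.

### 1.4 Cited facts

Besides standard facts about games, vertex cover and NFA universality, we use the following.

**(F1)** [5] Suppose a game has positive integer edge weights. One player pays the total weight of the play if it reaches a given set of sinks, and pays ∞ otherwise. A memoryless strategy minimizing her worst-case payment is computable in polynomial time.

**(F2)** [6, 7] Let vc denote the vertex cover number. Deciding vc(F₀) ≤ vc(F₁) for two graphs is Θ₂ᵖ-complete. By complementation, so is deciding vc(F₀) < vc(F₁).

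**(F3)** [8] Truth of ∃∀-quantified 3-DNF sentences is Σ₂ᵖ-complete.

**(F4)** [9] Consider an NFA with m states and transition costs in {0,1}. The cost of an accepted word is the least cost of an accepting run. If these costs are bounded over all accepted words, they are at most $2^{O(m^3)}$, with an absolute implied constant.

## 2. A general upper bound, and the prefix distance

We use four classes of strategies:

- 𝒜, the strategies avoiding C;
- 𝒜′, the non-winning members of 𝒜;
- 𝒲, the winning strategies;
- 𝒲_E, the winning τ with Diff(σ,τ) = E.

Membership in each class, and condition 1 of Cause, can be checked by graph search. For a nonempty class 𝒦, let μ(𝒦) be the minimum of D(σ,·) on 𝒦.

**Lemma 1.** *Suppose that on some class of inputs D(σ,τ) ∈ {0,…,p(n)} ∪ {∞} for all τ, where p is a polynomial. If the test "D(σ,τ) ≤ k", for k ≤ p(n), is in P, then Cause(D) and MinExp(D) are in Θ₂ᵖ on that class. If the test is in coNP, they are in Θ₃ᵖ.*

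*Proof.* Ask in parallel whether each relevant class is nonempty and, for each k ≤ p(n), whether it contains a τ with D(σ,τ) ≤ k. These are NP or Σ₂ᵖ queries, respectively. Their answers determine all the minima.

Conditions 2 and 3 of Cause hold exactly when 𝒜 ≠ ∅ and either 𝒜′ = ∅ or μ(𝒜) < μ(𝒜′). The set E is minimal exactly when 𝒲_E ≠ ∅ and μ(𝒲_E) = μ(𝒲). ∎

If a vertex of E has only one successor, then 𝒲_E = ∅. Otherwise let G_E be the game in which vertices of E lose their σ-edge and the other vertices of Π keep only their σ-edge. Then 𝒲_E is the set of winning strategies of G_E. So its nonemptiness is decidable in polynomial time.

**Proposition 2.** *MinExp(H_pref) is in P.*

*Proof.* Suppose τ ∈ 𝒲_E. Since σ is not winning, E is reachable in G^σ. Let δ be its distance from v₀.

The graphs G^σ and G^τ have the same paths from v₀ with at most δ edges. Some path of G^σ from v₀ with δ+1 edges is not a path of G^τ. Hence H_pref(σ,τ) = 2^(−δ−1).

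So E is minimal exactly when 𝒲_E ≠ ∅ and no winning strategy agrees with σ at all vertices within distance δ of v₀ in G^σ. The second condition is checked by fixing those choices and solving the game. ∎

## 3. The distances dˢ and d\*

**Proposition 3.** *The distance d\* is computable in linear time, and the upper bounds in rows 2–4 hold.*

*Proof.* Weight each SCC of G^σ by its number of vertices in Diff(σ,τ). A play follows a path in the acyclic graph of SCCs. Conversely, for any such path from the SCC of v₀, some play visits every vertex of every SCC on it. So the maximum over P(σ) is the weight of a heaviest path in an acyclic graph. The same holds for τ. This computes d\* in linear time, and Lemma 1 gives all the Θ₂ᵖ bounds.

For the coNP bounds it suffices to compute μ(𝒲_E) in polynomial time, since a strictly closer winning strategy then certifies non-minimality. For dˢ the value is |E|.

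For d\*, the contribution of P(σ) depends only on E. If Π = Reach or G is acyclic, every play of a winning strategy is a simple path ending in a good sink. In G_E, give weight n+1 to edges leaving vertices of E and weight 1 to all other edges. A simple play with b vertices of E has weight between nb and nb+n−1. So (F1) yields a member of 𝒲_E that minimizes the contribution of P(τ), and hence minimizes d\*. ∎

**Proposition 4.** *The lower bounds in rows 2–4 hold. Moreover, computing a d\*-closest winning strategy is NP-hard in acyclic games.*

*Proof.* Take disjoint graphs F₀ and F₁. By adding two isolated edges to each, assume vc(Fᵢ) ≥ 2. By repeating edges, assume that each has exactly m edges. Let w₁,…,w_N list the vertices of both graphs. Build the following acyclic game, with sinks f₀, f₁ and ⊥, where ⊥ is bad.

| Vertex | Owner | σ-successor | Other successors |
|---|---|---|---|
| r₀ (initial) | Π | r₁ | o₀ |
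| r₁ | Π | u₀ | o₁ |
| oᵢ | opponent | | the m edges of Fᵢ |
| edge e | Π | c | the endpoints of e |
| wₖ in Fᵢ | Π | uₖ | fᵢ |
| uₖ, 0 ≤ k ≤ N | opponent | | c, and wₖ₊₁ if k < N |
| c | opponent | | ⊥ |

A strategy τ avoiding c never reaches any uₖ. It enters exactly one oᵢ; call i its *type*. All its plays end in fᵢ. The endpoints it chooses form a vertex cover Y of Fᵢ. The set Diff(σ,τ) contains rᵢ, all m edges of Fᵢ, and Y.

The σ-play r₀ r₁ u₀ w₁ u₁ … w_N u_N c ⊥ contains rᵢ and all of Y. Therefore

$$d^s(\sigma,\tau)\ge 1+m+\mathrm{vc}(F_i),\qquad d^*(\sigma,\tau)\ge 1+\mathrm{vc}(F_i).$$

Both bounds are attained by taking Y minimum and making no other changes. For d\*, note that σ-plays contain no edge vertices, and that each τ-play contains exactly 3 ≤ 1+vc(Fᵢ) changed vertices.

We now choose the outcomes at f₀ and f₁ in three ways.

- Make f₀ good and f₁ bad. For either distance, {c} is a cause exactly when vc(F₀) < vc(F₁). By (F2), Cause is Θ₂ᵖ-hard.
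- Make both good, so that winning is the same as avoiding c. Let F₀ be a matching, so that an optimal type-0 strategy τ is known, and put E = Diff(σ,τ). Then E is minimal exactly when vc(F₁) is at least the size of the matching. This is coNP-hard.
- Make only f₁ good. A d\*-closest winning strategy then gives a minimum vertex cover of F₁.

It remains to treat MinExp in row 4. Delete all uₖ and fᵢ. Put σ(r₁) = σ(wₖ) = c, and let the other successor of wₖ ∈ Fᵢ be oᵢ. Let Π = Safe and T = {⊥}.

Consider a winning strategy τ of type i whose chosen endpoints form the set Y. The vertex oᵢ, the m edges and Y are strongly connected in G^τ, so one play visits them all. The only σ-play contains at most two changed vertices. Thus d\*(σ,τ) = 1+m+|Y|.

Let E consist of r₀ and all edges and vertices of F₀. The strategies in 𝒲_E have type 0 and realize every choice of endpoints. Hence E is minimal exactly when vc(F₀) ≤ vc(F₁), and (F2) applies. ∎

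## 4. Hausdorff liftings: upper bounds

Fix d ∈ {Ham, Lev} and any two strategies σ and τ. Write A = G^σ, B = G^τ and h = h_d(σ,τ). The graphs A and B have the same sinks.

### 4.1 Reduction to finite paths

Add to B a vertex ι whose only edge leads to v₀. Let len(p,q) be the least positive length of a B-path from p to q. Let φ(p) be the distance in B from p to a sink, possibly ∞.

We define an automaton with costs. It starts in ι and has the following transitions on reading a vertex v. Here [v≠q] is 0 if λ(v) = λ(q), and 1 otherwise.

- **Ham.** Move along an edge (p,q) of B at cost [v≠q]. From a sink, or from an extra state *end*, move to *end* at cost 1. Put φ(*end*) = 0.
- **Lev.** Move from p to q at cost len(p,q)−1+[v≠q], if this is finite. This represents insertions followed by a match or substitution. Alternatively, stay at p at cost 1, which represents a deletion.

For a finite A-path u from v₀, let ρ(u) be the least cost of a run on u. If u ends in a sink, the cost of a run includes φ of its last state. Dynamic programming computes ρ(u) in time polynomial in n and |u|.

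**Lemma 5.** *h = supᵤ ρ(u).*

*Proof.* Let x ∈ P(σ). A finite-cost run on x spells out a play y ∈ P(τ) and an alignment of x with y of that cost. For finite x, the term φ pays for completing y. For infinite x, the run makes finitely many deletions and never enters *end*, so y is infinite. Conversely, any finite-cost alignment of x with some y ∈ P(τ) gives a run of no greater cost.

Thus inf_y d(x,y) is the least cost of a run on x. For finite x this is ρ(x). For infinite x, König's lemma shows that it is the supremum of ρ over the prefixes of x. Finally, every u extends to a play, and ρ does not decrease under extension. ∎

### 4.2 Unlabelled games

If λ is injective, both automata have the following property.

> **(Z)** There is a cost-0 transition from p to q on v exactly when q = v and (p,v) is an edge of B.

Call a step of u *foreign* if it is not an edge of B. By (Z), the transitions reading the two ends of a foreign step cannot both cost 0. Hence

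$$\rho(u)\ \ge\ \tfrac12\cdot(\text{number of foreign steps of }u).\tag{1}$$

**Lemma 6 (short witnesses).** *In an unlabelled game, if h > k, then ρ(u) > k for some u with at most (2k+2)(2k+n+2) vertices.*

*Proof.* Take a shortest u with ρ(u) > k. It has at most 2k+1 foreign steps, since otherwise (1) would make a proper prefix a witness. So u splits into at most 2k+2 segments without foreign steps.

Suppose one segment has more than 2k+n+2 vertices. Call its first k+1 positions and its last k+1 positions its margins. A vertex repeats between the margins. Cut out the closed path between the two occurrences, obtaining a shorter path u′ with the same last vertex.

By minimality, u′ has a run of cost at most k. This run has a cost-0 transition in each margin. After each of these two transitions, the state equals the vertex just read. Replace the part of the run between them by the run that follows the original segment of u. By (Z), this part costs 0. We obtain a run on u with the same last state and no greater cost. So ρ(u) ≤ k, a contradiction. ∎

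**Lemma 7 (polynomial gap).** *In an unlabelled game, h = ∞ or h ≤ 2n³.*

*Proof.* Assume h < ∞. By (1), every cycle of A reachable from v₀ is also a cycle of B. Call the vertices on these cycles *cyclic*. Fix a play x = x₀x₁… of σ.

**Claim.** Let s < t be positions of x such that s = 0 or xₛ is cyclic.

(a) If xₜ lies on an A-cycle of length κ, then B has a path from xₛ to xₜ. For d = Ham, its length can be chosen congruent to t−s modulo κ.

(b) If xₜ is a sink, then B has a path from xₛ to a sink.

To prove the claim, insert into x a closed A-path at position s, unless s = 0. In case (a), insert another at position t. Choose their lengths greater than h and, in case (a), divisible by κ. These closed paths also lie in B.

The resulting play x′ has an alignment of cost at most h with some y ∈ P(τ). So each inserted path contains a position that is matched with the same vertex in y.

Starting at xₛ, follow the first inserted path to its matched position, and continue along y. If s = 0, follow y from its beginning instead. In case (b), y is finite because x′ is, so we reach a sink. In case (a), leave y at the matched position of the second inserted path, and follow that path to its end xₜ. For Ham, matched positions have equal indices. The length of the constructed path is therefore t−s plus the inserted lengths. This proves the claim.

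Call a step of x *critical* if it changes the SCC of A. There are at most n−1 critical steps. Every other step lies on a cycle, so it is a B-edge with cyclic ends.

Mark each critical step and the n² steps after it, as far as they exist. At most (n−1)(n²+1) ≤ n³ steps are marked. They form at most n−1 maximal blocks, each beginning with a critical step.

Consider a block from position s to position t. Either s = 0, or the preceding step is not critical and xₛ is cyclic. We replace the block by a B-path as follows.

*Case 1: xₜ is a sink.* By (b), use a B-path from xₛ to a sink with fewer than n edges.

*Case 2: xₜ is not a sink.* The step after the block exists and is unmarked. Hence t−s > n² and the last step of the block is not critical. So xₜ lies on a cycle of some length κ ≤ n, and (a) applies.

- For Lev, use a B-path from xₛ to xₜ with fewer than n edges.
- For Ham, take a shortest B-path from xₛ to xₜ whose length is congruent to t−s modulo κ. It repeats no pair (vertex, position modulo κ), so it has fewer than nκ ≤ n² edges. Extend it around the cycle at xₜ until its length is exactly t−s.

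The result is a play y of τ. Indeed, all its steps lie in B, and if x is finite then its last step is critical, so y also ends in a sink. For Ham, only a block ending the play can change length, so all positions outside the blocks stay aligned. For either distance, a block contributes at most (t−s)+n. Therefore d(x,y) ≤ n³+n² ≤ 2n³. ∎

### 4.3 The upper bounds

**Proposition 8.** *The upper bounds in rows 5 and 6 hold.*

*Proof.* **Unlabelled games.** By Lemmas 5 and 6, applied in both directions, the test H_d(σ,τ) ≤ k is in coNP for k ≤ 2n³. Lemmas 7 and 1 give membership in Θ₃ᵖ.

**Labelled games in which σ has no infinite play.** This case includes acyclic games. If τ has an infinite play, which is easy to test, then H_d(σ,τ) = ∞. Otherwise all plays of both strategies are simple. Then H_d(σ,τ) ≤ n, and only paths with at most n vertices occur in Lemma 5. Lemma 1 again gives Θ₃ᵖ.

**Π = Reach and σ has an infinite play.** Winning strategies have only finite plays, so they are all at distance ∞ from σ. Condition 3 of Cause is then equivalent to 𝒜′ = ∅, and minimality of E is equivalent to 𝒲_E ≠ ∅. NP queries decide these conditions. This completes row 5.

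**Arbitrary games.** Take the product of the automaton of §4.1 with an automaton checking that the input is an A-path from v₀. Add φ of the new state to the cost of each transition reading a sink, dropping the transition if that value is infinite. Make all states accepting.

The product has O(n²) states and transition costs at most 2n. The nonempty words it accepts are the paths u with ρ(u) < ∞, and their cost is ρ(u). If h < ∞, replace all positive costs by 1 and apply (F4). This gives h ≤ b(n) for a fixed function $b(n)=2^{O(n^6)}$.

For k ≤ b(n), we can test h > k in nondeterministic polynomial space. Guess u vertex by vertex, and store for each state the least cost of reaching it, truncated at k+1. By Savitch's theorem, h is computable in polynomial space; it is infinite exactly when h > b(n). Enumerating all strategies now solves both problems in PSPACE. ∎

## 5. Hausdorff liftings: lower bounds

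We start from a standard type of complete problem, in the style of Wagner [6], and include the short proof.

**Lemma 9.** *The following problem is Θ₃ᵖ-hard. Given ∃∀-quantified 3-DNF sentences Φ₁,…,Φ_R, with R ≥ 2 and at least one sentence true, decide whether the largest index j\* of a true sentence is even.*

*Proof.* Consider a polynomial-time machine making m parallel queries to Σ₂ᵖ. For 0 ≤ i ≤ m, let statement 2i+1 be: "there is a set of exactly i queries, all with answer yes, such that the machine rejects when told that exactly these have answer yes." Let statement 2i+2 be the same with "accepts".

These are Σ₂ᵖ statements, so (F3) turns them into sentences. Let i be the actual number of yes answers. All statements after 2i+2 are false. Exactly one of statements 2i+1 and 2i+2 is true, and it is the latter exactly when the machine accepts. ∎

**Proposition 10.** *For d ∈ {Ham, Lev} and either player, Cause(H_d) and MinExp(H_d) are Θ₃ᵖ-hard in acyclic unlabelled games.*

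*Proof.* We reduce from Lemma 9. Plays of σ will encode assignments, and plays of τ will encode DNF terms. The number of vertices that two such plays share will record how well the assignment satisfies the term.

**Groups and selections.** After renaming and adding dummy variables, write

$$\Phi_j=\exists z_1\dots z_s\ \forall z_{s+1}\dots z_N\ \psi_j,\qquad s\ge1.$$

Delete unsatisfiable terms, and repeat literals so that each term has exactly three literal occurrences. The *groups of j* are:

- the singleton {t}, for each term t of ψⱼ;
- the pair {zᵢ∧zᵢ∧zᵢ, ¬zᵢ∧¬zᵢ∧¬zᵢ}, for each i ≤ s.

We use separate copies of the groups and terms for each j, and treat terms in different groups as distinct. A *selection* S for j contains one term from each group of j. It is *valid* if the disjunction of its terms is a tautology.

The terms selected from the pairs are all false under exactly one assignment to z₁,…,zₛ, and every assignment arises this way. The selection is valid exactly when ψⱼ holds under all extensions of that assignment. Thus Φⱼ is true exactly when j has a valid selection.

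**Scores.** For a term t in a group of j and a literal ℓ, let mₜ(ℓ) be R times the number of occurrences of ℓ in t, plus j if ℓ ∈ {z₁, ¬z₁}. For an assignment α, let score(α,t) be the sum of mₜ(ℓ) over the literals true under α. Then

$$\mathrm{score}(\alpha,t)=3R+j\ \text{ if }\alpha\models t,\qquad \mathrm{score}(\alpha,t)\le 2R+j\le 3R\ \text{ otherwise.}\tag{2}$$

Form a list (t₁,ℓ₁),…,(t_M,ℓ_M) containing each pair (t,ℓ) exactly mₜ(ℓ) times, sorted by the variable of ℓ. Put K = 2M+5 and L = K+3+4R.

**The game.** There is a vertex c whose only successor is a bad sink ⊥. All other vertices lie in layers 0,…,L, and edges between them go to the next layer.

1. The initial vertex r belongs to Π. Its σ-successor is $a^0_1$, defined below, and its other successor is r′.
2. The vertex r′ belongs to Π. Its σ-successor is e₀ and its other successor is e₁.
3. For β ∈ {0,1}, the vertex $e_\beta$ belongs to Π. Its σ-successor is c. Its other successors are the vertices gⱼ with j ≡ β (mod 2).
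4. The vertex gⱼ belongs to the opponent. Its successors, in layer 4, are a sink fⱼ and one vertex for each group of j.
5. Each group vertex belongs to Π. Its σ-successor is c. Its other successors are the vertices $b^t_5$ for the terms t in the group.
6. Each term t has a *lane* $b^t_5\to b^t_6\to\dots\to b^t_L$.
7. There are two *rails* $a^\beta_1\to\dots\to a^\beta_L$, for β ∈ {0,1}, ending in bad sinks. Every rail vertex in an odd layer at most K also has an edge to c.
8. If k = 1, or ℓₖ and ℓₖ₋₁ have different variables, add both crossing edges $a^\beta_{2k+3}\to a^{1-\beta}_{2k+4}$.
9. For each k, merge $b^{t_k}_{2k+4}$ with $a^\beta_{2k+4}$, where β = 1 if ℓₖ is positive and β = 0 otherwise. The merged vertex belongs to Π, and σ continues along the rail.

All remaining non-sink vertices belong to the opponent. The outcomes at the sinks fⱼ and $b^t_L$ are fixed at the end of the proof. The game is acyclic and has polynomial size.

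**Plays of σ.** For each assignment α there is a *long* play $x_\alpha$ with L+1 vertices. For each variable z, it uses rail α(z) through the list entries of z. It visits the k-th merged vertex exactly when ℓₖ is true under α. Every other play of σ leaves a rail for c and has at most K+3 vertices. Call these plays *short*.

**Strategies avoiding c.** Such a strategy τ moves to r′ and chooses an index j and a selection S for j. It must stay on the selected lanes, because leaving one would let the opponent move to c. Conversely, every pair (j,S) arises from a strategy avoiding c.

The plays of τ are one short play with five vertices, ending in fⱼ, and one long play yₜ with L+1 vertices for each t ∈ S.

**Distances.** Let x ∈ P(σ) and y ∈ P(τ). Both are simple, and their common vertices occur at equal positions. Hence

$$d(x,y)=\max(|x|,|y|)-(\text{number of common vertices}).$$

For Ham this is immediate. For Lev, every letter of the longer play that is not matched with an equal letter costs an edit, and Lev ≤ Ham.

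The plays $x_\alpha$ and yₜ share r and exactly score(α,t) merged vertices. Their distance is therefore L − score(α,t). The distance from $x_\alpha$ to the short play of τ is L. Using (2), we obtain three facts.

- The distance from $x_\alpha$ to P(τ) is $L-\max_{t\in S}\mathrm{score}(\alpha,t)$, which is at least L−3R−j.
- Each yₜ is within L−3R−j of P(σ), since t is satisfiable.
- Each short play is within K+3 ≤ L−3R−j of a short play of the other strategy.

Consequently,

$$H_d(\sigma,\tau)=L-\min_\alpha\ \max_{t\in S}\ \mathrm{score}(\alpha,t).$$

By (2), this equals L−3R−j if S is valid, and is at least L−3R otherwise. So the closest strategies avoiding c are exactly those that choose j\* and a valid selection.

**Cause.** Make fⱼ and the ends of the lanes of j good exactly when j is even. Conditions 1 and 2 hold for C = {c}. Condition 3 holds exactly when j\* is even.

**MinExp.** Make all fⱼ and all lane ends good, so that winning is the same as avoiding c. Let E contain all vertices of Π except r′. The strategies with Diff(σ,τ) = E all avoid c, and they realize exactly the pairs (j,S) with j even. So E is minimal exactly when j\* is even. ∎

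*Remark.* Cause remains Θ₃ᵖ-hard when all plays have the same length, so that Ham is the ordinary Hamming distance. Delete c, ⊥ and the fⱼ, and define σ arbitrarily where it chose c. Let C consist of the rail vertices in odd layers at most K. The same analysis applies, without short plays.

**Proposition 11.** *For d ∈ {Ham, Lev} and Π = Safe, Cause(H_d) and MinExp(H_d) are PSPACE-hard.*

*Proof.* Let 𝒩 be an NFA over {0,1} with one initial state q₀, a nonempty language, and a transition from every state on every letter. Universality is PSPACE-hard for such automata.

Define a gadget Γ(𝒩), controlled by the opponent. It has an entry vertex labelled 0, which represents q₀. For each state q and letter a it has a vertex (q,a) labelled a, which represents q. It also has a sink labelled #. A vertex representing q has an edge to (q′,a) for each transition from q to q′ on a, and an edge to the sink if q is accepting.

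The label sequences of maximal paths from the entry are all 0w with w infinite, and all 0w# with w ∈ L(𝒩).

Let 𝒰 be the one-state universal NFA. Add vertices r, r′ and c, all labelled 0.

- The initial vertex r belongs to Safe. Its σ-successor is c and its other successor is r′.
- The vertex c leads to a copy of Γ(𝒰) with a bad sink.
- The vertex r′ belongs to Safe. Its σ-successor is the entry of Γ(𝒩). Its other successor is the entry of a second copy of Γ(𝒰), with a good sink.

Exactly two strategies avoid c. The one entering Γ(𝒰) is winning and has distance 0 from σ. The one entering Γ(𝒩) differs from σ only at r. It has distance 0 exactly when 𝒩 is universal.

If the sink of Γ(𝒩) is bad, then {c} is a cause exactly when 𝒩 is not universal. If that sink is good, then {r} is a minimal explanation exactly when 𝒩 is universal. ∎

Propositions 2, 3, 4, 8, 10 and 11 prove Theorem A.

## 6. Small causes in transition systems

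We recall the definition from [1]. Let Z be a set of terminal states. The *effect* is either "reach Z" or "never reach Z". Let π be a maximal path with the effect. A set C of states, disjoint from Z and visited by π, is a *cause* if some maximal path avoids C and, among the maximal paths avoiding C, none of those closest to π has the effect.

*Proof of Theorem B.* Membership in NP follows from the polynomial-time checks in [1, §3.2]. For hardness, we turn the problem into a connectivity-preserving cut problem of the kind studied by Duan and Xu [10].

Take a vertex cover instance with edges e₁,…,eₘ, where m ≥ 1, and bound k. Build a system with distinct labels and layers 0,…,2m+1.

- For 0 ≤ i ≤ m there is a state pᵢ in layer 2i, and p₀ is initial. For each endpoint w of eᵢ there are transitions pᵢ₋₁ → (i,w) → pᵢ. The state pₘ leads to a terminal state *ok*.
- Each graph vertex w has m+1 private lanes, each a path through layers 2,…,2m+1. The state (i,w) has a transition to the layer-2i state of every lane of w.
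- The execution π is a further path from p₀ through all layers. It shares only p₀ with the rest.

The effect is not to end in *ok*. This can be written as a reachability property or as a safety property.

All maximal paths other than π have the same distance from π, for each of pref, Ham and Lev. So a cause must be avoided by some maximal path and must meet every maximal path that does not end in *ok*. These two conditions also suffice.

Let Y be a vertex cover with |Y| ≤ k. Put into C the layer-2m states of π and of all lanes of vertices in Y. Add the states (i,w) with w ∉ Y, of which there are at most m. This set meets every path with the effect. It is avoided by a path to *ok* that chooses endpoints in Y. So it is a cause of size at most 1+m+(m+1)k.

Conversely, let C be a cause of at most that size. Some path to *ok* avoids C, and the endpoints it chooses form a vertex cover Y. From this path one can enter every lane of every w ∈ Y, so each such lane contains a state of C. Another state of C lies on π. Hence

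$$1+(m+1)|Y|\le 1+m+(m+1)k,$$

which gives |Y| ≤ k. ∎
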